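\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\GG{\mathbb{G}}
\newcommand\sA{\mathcal{A}}
\newcommand\sB{\mathcal{B}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\sI{\mathcal{I}}
\newcommand\sJ{\mathcal{J}}
\newcommand\sK{\mathcal{K}}
\newcommand\sO{\mathcal{O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}
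\newcommand\catC{\mathbf{C}}
\newcommand\Sys{\mathbf{Sys}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Noetherian approximation over flat groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend noetherian approximation of algebraic stacks from the base
$\Spec\ZZ$ to the quotient $S$ of a quasi-compact and quasi-separated flat
groupoid, not necessarily of finite type. Approximation over $S$ is possible
if and only if $S$ is pseudo-noetherian. This holds whenever $S$ has a
noetherian atlas, which gives equivariant approximation for all flat,
quasi-compact and quasi-separated group schemes over noetherian rings.
\end{abstract}

\maketitle

\section*{Introduction}
In this paper we determine over which stacks with a flat atlas noetherian
approximation is possible. Let $U$ be an affine scheme and let
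$R\rightrightarrows U$ be a groupoid in algebraic spaces such that $R$ is
quasi-compact and quasi-separated (qcqs) and the two projections are flat.
They need not be of finite type. We call $S=[U/R]$ a \emph{flat quotient}, and
we call it \emph{noetherian} if $U$ can be chosen noetherian. A stack $X$ over
$S$ is an \emph{algebraic $S$-stack} if $X_U=X\times_S U$ is an algebraic
stack. Thus $X$ is the same thing as an algebraic stack over $U$ with an action
of $R$.

\begin{theoremalpha}\label{T:noeth}
Let $S$ be a noetherian flat quotient. For an algebraic $S$-stack $X$ the
following conditions are equivalent.
\begin{enumerate}
\item The morphism $X\to S$ is quasi-compact and quasi-separated.
\item There is an affine $S$-morphism from $X$ to a finitely presented
algebraic $S$-stack.
\item $X$ is the limit of an inverse system of finitely presented algebraic
$S$-stacks with affine transition maps.
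\end{enumerate}
\end{theoremalpha}

The case $S=\Spec\ZZ$ is Rydh's absolute approximation theorem
\cite[Thm.~A]{Ryd23}, which completed earlier work on schemes
\cite[App.~C]{TT90}, algebraic spaces \cite{CLO12,Ryd15} and special classes of
stacks \cite{Ryd15}. Rydh deduced the relative statement over a qcqs
\emph{algebraic} stack \cite[Cor.~C]{Ryd23} by approximating both source and
target. We use his theorem, but that deduction is not available here: a
noetherian flat quotient need not be a limit of quasi-separated algebraic
stacks, whatever transition maps are allowed (Example~\ref{E:not-pro}).

\begin{corollaryalpha}[Equivariant approximation]\label{C:equivariant}
Let $G$ be a flat qcqs group algebraic space over a noetherian ring $A$, acting
on a qcqs algebraic stack $X$ over $A$. Then $X$ is equivariantly the limit of
finitely presented algebraic stacks $X_\lambda$ over $A$ with $G$-action, with
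affine transition maps. If $G$ is a limit of finitely presented groups $G_i$
with affine transition maps, then $G$ acts on each $X_\lambda$ through some
$G_i$.
\end{corollaryalpha}
\begin{proof}
Take $S=BG$ in Theorem~\ref{T:noeth}. An action on $X_\lambda$ consists of
finitely many data and identities over $G$, $G^2$ and $G^3$, so it descends to
some $G_i$ by \cite[App.~B]{Ryd15}.
\end{proof}

The last hypothesis holds for positive loop groups, and for all quasi-compact
group schemes over a field by a theorem of Perrin \cite{Per76}.

Over a general flat quotient approximation can fail, and our second theorem
says exactly when it holds. We use the terminology of \cite{Ryd15,Ryd16}. A
flat quotient has the \emph{completeness property} if its quasi-coherent
sheaves are directed colimits of finitely presented ones. It has the
\emph{partial completeness property}, abbreviated (P), if they are unions of
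quasi-coherent subsheaves of finite type. We call $S$ \emph{pseudo-noetherian}
if all finitely presented algebraic $S$-stacks have the completeness property.

\begin{theoremalpha}\label{T:criterion}
For a flat quotient $S$ the following conditions are equivalent.
\begin{enumerate}
\item Every qcqs algebraic $S$-stack is the limit of an inverse system of
finitely presented algebraic $S$-stacks with affine transition maps.
\item $S$ is pseudo-noetherian.
\item Every finitely presented algebraic $S$-stack has \textup{(P)}.
\end{enumerate}
If the stabilizers of all field-valued points of $S$ are affine, they are also
equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $S$ has \textup{(P)}.
\end{enumerate}
For stacks of finite type over $S$, the transition maps in \textup{(i)} can be
chosen to be closed immersions.
\end{theoremalpha}

For qcqs algebraic $S$ all these conditions hold
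\cite[Cors.~B and~C]{Ryd23}. For flat quotients, (iv) can fail
(Example~\ref{E:almost}), and (iv) does not imply (i) without the hypothesis on
stabilizers (Example~\ref{E:anti-affine}).

\begin{corollaryalpha}\label{C:Hopf}
Let $(A,\Gamma)$ be a flat Hopf algebroid and $S=[\Spec A/\Spec\Gamma]$.
Approximation as in Theorem~\ref{T:criterion}\,\textup{(i)} holds over $S$ if
and only if every comodule is a union of subcomodules that are finitely
generated over $A$. In that case every comodule is a directed colimit of
finitely presented comodules.
\end{corollaryalpha}
\begin{proof}
The stack $S$ has affine diagonal, and its quasi-coherent sheaves are the
comodules.
\end{proof}

This applies to all Adams Hopf algebroids \cite[Prop.~1.4.4]{Hov04}, for
instance to that of formal group laws and strict isomorphisms.

\subsection*{Outline of the proofs}
By Rydh's theorem, $X_U$ is a limit of finitely presented $U$-stacks
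$Y_\lambda$, on which $R$ has no reason to act. From \cite[\S\S1--4]{Ryd23} we
take the idea of regarding inverse systems only for large $\lambda$ and
applying an adjoint of pull-back to them. The adjoint used there preserves
finite generation, and is constructed for smooth morphisms with connected
fibers. In Section~\ref{S:systems} we use the adjoint on the other side. It
always exists, but it destroys finite generation. The outcome is an
approximation theorem with no hypothesis on $S$ (Theorem~\ref{T:weak}): $X$ is
a limit of algebraic $S$-stacks $Z_\lambda$ such that $X_U\to(Z_\lambda)_U$
factors through $Y_\lambda$. Theorem~\ref{T:noeth} follows quickly.

In Section~\ref{S:fp} we restore finite presentation over a general base,
assuming that all qcqs algebraic $S$-stacks have (P). To verify this
assumption, we show in Section~\ref{S:descent} that (P) descends along all
finitely presented surjections, flat or not. This rests on the pure morphisms
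of \cite{RG71,Ryd16}. The required surjections are obtained in
Section~\ref{S:points} by approximating the geometric points of $S$, using the
structure of their stabilizers. Section~\ref{S:examples} contains the examples.

\section{Flat quotients}\label{S:flat}
We follow the conventions of \cite{SP}; stacks and quotient stacks are taken in
the fppf topology. All sheaves of modules, ideals and algebras are
quasi-coherent. \emph{All inverse systems are directed and have affine
transition maps.}

If $S=[U/R]$ is a flat quotient, then $p\colon U\to S$ is representable, flat,
qcqs and an epimorphism of stacks. Conversely, such a morphism from an affine
scheme exhibits $S$ as a flat quotient; we call it a \emph{presentation}. We
write $U_n$ for the fiber product of $n+1$ copies of $U$ over $S$. Sheaves on
$S$ and algebraic $S$-stacks are described by descent data on $U_\bullet$, and
their properties are defined by pulling back to $U$. Open and closed substacks
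correspond to invariant open and closed subschemes of $U$. Every morphism from
a qcqs algebraic space to $S$ is representable and qcqs.

A qcqs algebraic $S$-stack $X$ is again a flat quotient, presented by any
smooth affine atlas of $X_U$. We use the letter $p$ for a presentation of
whichever flat quotient is under discussion.

\begin{lemma}\label{L:limits}
Let $X=\varprojlim X_\lambda$ be the limit of an inverse system of qcqs
algebraic $S$-stacks.
\begin{enumerate}
\item The $2$-category of finitely presented algebraic $X$-stacks is the
colimit of the corresponding $2$-categories for the $X_\lambda$. If a finitely
presented morphism to $X_\alpha$ becomes flat, smooth, surjective or an open
immersion over $X$, then it does so over $X_\lambda$ for large $\lambda$.
\item Let $X_\alpha\to T$ be a morphism of qcqs algebraic $S$-stacks. If
$X\to T$ is affine (resp.\ representable), then so is $X_\lambda\to T$ for
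large $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
After base change to any $U_n$ this is \cite[App.~B and Thm.~C]{Ryd15}. A
descent datum for stacks, morphisms or $2$-morphisms involves only finitely many
data and identities over $U_0,\dots,U_3$. The lemma follows.
\end{proof}

Let $f\colon T\to S$ be a qcqs algebraic $S$-stack. By flat base change and
descent, $f^*$ has a right adjoint $f_*$ that commutes with flat base change
and directed colimits. For a sheaf $\sF$ on $S$ and a subsheaf
$N\subseteq f^*\sF$, define the \emph{core} of $N$ as
\[
N^\flat=\ker\bigl(\sF\to f_*(f^*\sF/N)\bigr).
\]
Cores commute with flat base change and with directed unions, and
$f^*N^\flat\subseteq N$ if $f$ is flat. Taking $f=p$ gives the following
observation, which goes back to Serre \cite[\S1.5]{Ser68}; see also
\cite[Prop.~15.4]{LMB00}.

\begin{lemma}\label{L:core}
Every sheaf $\sF$ on $S$ is the directed union of the cores $N^\flat$ of the
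finitely generated submodules $N\subseteq p^*\sF$.\qed
\end{lemma}

The core of $0\subseteq f^*\sO_S$ defines the \emph{schematic image} of $f$.
Its preimage in $U$ consists of the specializations of points in the image of
$T_U\to U$. In particular, every invariant closed subset of $U$ is the support
of a closed substack of $S$.

Property (P) says that for every $\sF$ and every finitely generated
$M\subseteq p^*\sF$ there is a subsheaf $\sF'\subseteq\sF$ of finite type with
$M\subseteq p^*\sF'$. If $S$ has (P) and $f\colon T\to S$ is quasi-affine, then
$T$ has (P), because $f^*f_*\sF\to\sF$ is surjective. If $S$ has (P), then
every open substack is a union of quasi-compact ones, because an ideal of its
complement is a union of ideals of finite type. We use both facts freely.

\begin{lemma}\label{L:locus}
Consider a property of qcqs morphisms from algebraic stacks to schemes that is
stable under base change and fpqc-local on the target. Assume that whenever it
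holds after base change to the limit of an inverse system of qcqs schemes, it
holds at a finite stage. Let $W$ be a qcqs algebraic $S$-stack. If $W\to S$ has
the property after base change to $\Spec\sO_{U,u}$, then it has the property
over an open substack of $S$ containing $p(u)$.
\end{lemma}
\begin{proof}
The set of $v\in U$ such that the property holds over $\sO_{U,v}$ is open, and
the property holds over this set. Two points of $U$ with the same image in $S$
come from a point of an \'etale chart of $R$, whose local ring is faithfully
flat over both local rings. Hence the set is invariant.
\end{proof}

By Lemma~\ref{L:limits}, this applies to the property of being affine.

\section{Descent of inverse systems}\label{S:systems}
Fix a flat quotient $S$, a qcqs algebraic $S$-stack $X$ and a directed set
$\Lambda$. Let $T$ be a qcqs algebraic space over $S$. A \emph{model} of $X_T$
is an affine $T$-morphism $h\colon X_T\to Y$ to an algebraic stack of finite
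presentation over $T$. By \cite[Cor.~C]{Ryd23}, $X_T$ is the limit of an
inverse system of models. By Lemma~\ref{L:limits}, any two models receive
affine morphisms from a third.

The next definition is a relative variant of the categories in
\cite[\S2]{Ryd23}, with no finiteness or dominance conditions.

\begin{definition}
For $\alpha\in\Lambda$, let $\Sys_\alpha(T)$ be the $(2,1)$-category of inverse
systems $\{Z_\lambda\}_{\lambda\geq\alpha}$ of qcqs algebraic stacks over $T$
together with an equivalence $X_T\to\varprojlim Z_\lambda$. Morphisms and
$2$-morphisms are those of diagrams under $X_T$ and over $T$. Put
$\Sys(T)=\varinjlim_\alpha\Sys_\alpha(T)$.
\end{definition}

Every morphism $f\colon T'\to T$ induces $f^*\colon\Sys(T)\to\Sys(T')$.

\begin{lemma}\label{L:algebras}
Let $h\colon X_T\to Y$ be a model and $\sA=h_*\sO_{X_T}$. Consider the category
of direct systems $\{\sB_\lambda\}$ of $\sO_Y$-algebras with an isomorphism
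$\varinjlim\sB_\lambda\cong\sA$, where objects and morphisms are defined for
large $\lambda$ and identified if they agree for large $\lambda$. Its opposite
is equivalent to $\Sys(T)$ via $\Spec_Y$. In particular, $\Sys(T)$ is
equivalent to a $1$-category.
\end{lemma}
\begin{proof}
Define $\Sys(T)_Y$ like $\Sys(T)$, but with stacks over $Y$. To lift an object
$\{Z_\lambda\}$ to $\Sys(T)_Y$ is to give a point of the homotopy fiber at $h$
of
\[
\varinjlim\nolimits_\lambda\Map_T(Z_\lambda,Y)\longrightarrow\Map_T(X_T,Y).
\]
This functor is an equivalence since $Y\to T$ is of finite presentation. So the
fibration $\Sys(T)_Y\to\Sys(T)$ has contractible fibers and is an equivalence.
For an object of $\Sys(T)_Y$, the morphism $Z_\lambda\to Y$ is affine for large
$\lambda$ by Lemma~\ref{L:limits}\,(ii).
\end{proof}

\begin{lemma}\label{L:effective}
Let $Z\in\Sys(U)$ be given with an isomorphism between its two pull-backs to
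$U_1$ that satisfies the cocycle condition in $\Sys(U_2)$. Then $Z$, with this
isomorphism, is the pull-back of an inverse system
$\{Z_\lambda\}_{\lambda\geq\alpha}$ of qcqs algebraic $S$-stacks with limit $X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:algebras}, the cocycle condition is witnessed by a unique
$2$-isomorphism, and the coherence identity for it holds in $\Sys(U_3)$. For
some $\alpha$, these finitely many data are defined, and the identity holds, in
$\Sys_\alpha(U_\bullet)$. We obtain a descent datum for a diagram of stacks
under $X_U$, which is effective because $U\to S$ is an epimorphism. The
required properties can be checked over $U$.
\end{proof}

\begin{theorem}\label{T:weak}
Let $S$ be any flat quotient and $X$ a qcqs algebraic $S$-stack. Then $X$ is
the limit of an inverse system of qcqs algebraic $S$-stacks $Z_\lambda$ such
that each $X_U\to(Z_\lambda)_U$ is a composition of affine $U$-morphisms
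\[
X_U\longrightarrow Y_\lambda\longrightarrow (Z_\lambda)_U
\]
with $Y_\lambda$ of finite presentation over $U$.
\end{theorem}
\begin{proof}
Write $X_U$ as the limit of an inverse system
$Y_\bullet=\{Y_\lambda\}_{\lambda\in\Lambda}$ of models, and form $\Sys$ with
this $\Lambda$.

For every $f\colon T'\to T$, the functor $f^*\colon\Sys(T)\to\Sys(T')$ has a
left adjoint $f_\sharp$. Indeed, choose a model $Y$ of $X_T$ with algebra
$\sA$, use the model $Y_{T'}$ of $X_{T'}$, and write $f$ also for
$Y_{T'}\to Y$. On the categories of algebras in Lemma~\ref{L:algebras}, a right
adjoint of $f^*$ is given by
\[
\{\sB_\lambda\}\longmapsto\{\sA\times_{f_*f^*\sA}f_*\sB_\lambda\}.
\]
The right-hand side has colimit $\sA$ since $f_*$ and fiber products commute
with directed colimits. The formula also shows that $f_\sharp$ commutes with
flat base change on $T$.

For $T\to S$, let $q_1$ and $q_2$ be the projections of $T\times_SU$, and put
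\[
Z(T)=(q_1)_\sharp\, q_2^*Y_\bullet\in\Sys(T).
\]
For flat $T'\to T$, base change gives an isomorphism $Z(T')\cong Z(T)_{T'}$,
and these isomorphisms are compatible with composition. The face maps of
$U_\bullet$ are flat, so $Z(U)$ carries a descent datum.
Lemma~\ref{L:effective} yields the system $\{Z_\lambda\}$. Finally, pull back
the unit $q_2^*Y_\bullet\to q_1^*Z(U)$ along the diagonal $U\to U\times_SU$.
This gives a morphism $Y_\bullet\to Z(U)$ in $\Sys(U)$. Its components are
affine for large $\lambda$ by Lemma~\ref{L:algebras}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noeth}]
Clearly (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i), and take one of the
morphisms $X\to Z$ of Theorem~\ref{T:weak}, with factorization
$X_U\to Y\to Z_U$. Write $X=\Spec_Z\sA$. Choose a smooth atlas
$\Spec C\to Z_U$ and let $p'\colon\Spec C\to Z$ be the resulting presentation.
Over $\Spec C$ the factorization corresponds to ring maps
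$C\to B\to D=p'^*\sA$. The ring $B$ is of finite type over $\sO(U)$, hence
noetherian.

For a finitely generated $C$-submodule $N\subseteq D$, let $\sA_N\subseteq\sA$
be the subalgebra generated by $N^\flat$, and put $M=p'^*N^\flat\subseteq N$.
By Lemma~\ref{L:core}, $\sA$ is the directed union of the $\sA_N$, and for
large $N$ the module $M$ contains the images of a finite set of generators of
the $C$-algebra $B$. Then $p'^*\sA_N$ is the $B$-subalgebra of $D$ generated by
$BM$. The $B$-module $BM$ is finitely generated, being contained in $BN$. Hence
$\Spec_Z\sA_N$ is of finite presentation over $S$ for large $N$, which gives
(iii).
\end{proof}

\section{Restoring finite presentation}\label{S:fp}
Over a general base we use Theorem~\ref{T:weak} twice, once for generators and
once for relations.

\begin{proposition}\label{P:fp}
Let $\catC$ be either the class of all qcqs algebraic $S$-stacks or the class
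of stacks affine over $S$. Assume that every member of $\catC$ has
\textup{(P)}, and let $X\in\catC$.
\begin{enumerate}
\item $X$ is the limit of an inverse system of members of $\catC$ of finite
type over $S$.
\item If $X\to S$ is of finite type, then $X$ is a closed substack of a member
of $\catC$ of finite presentation over $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $Z=Z_\lambda$ and $X_U\to Y\to Z_U$ as in Theorem~\ref{T:weak}. For large
$\lambda$ we have $Z\in\catC$, by Lemma~\ref{L:limits}\,(ii).

(i) Write $X=\Spec_Z\sA$ and $Y=\Spec_{Z_U}\sB$. The algebra $\sB$ is of finite
type since $Y\to U$ is. By (P), $\sA$ is the directed union of its subalgebras
$\sA_i$ of finite type. For large $i$, the image of $\sB\to\sA_U$ lies in
$(\sA_i)_U$. Then $(\Spec_Z\sA_i)_U$ is of finite type over $Y$, hence over $U$.

(ii) Since $X\to S$ is of finite type, $X\to Z$ is a closed immersion if
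$\lambda$ is large. Apply (i) to $Z$. We obtain an affine morphism $Z\to Z'$
with $Z'\in\catC$ of finite type over $S$, and for the same reason we can
arrange that $X\to Z'$ is a closed immersion. The morphism $Y\to Z'_U$ is of
finite presentation, because $Y\to U$ is of finite presentation and $Z'_U\to U$
is of finite type.

By (P), $X$ is the limit of the finitely presented closed substacks
$X'\subseteq Z'$ containing it. So for some such $X'$, the $Z'_U$-morphism
$X_U\to Y$ extends to $X'_U\to Y$. This is a morphism between finitely
presented $Z'_U$-stacks and is therefore of finite presentation. Hence so is
$X'_U\to U$.
\end{proof}

\begin{corollary}\label{C:affine}
If $S$ has \textup{(P)}, then every $\sO_S$-algebra $\sA$ is a directed colimit
of finitely presented $\sO_S$-algebras.
\end{corollary}
\begin{proof}
The category of finitely presented algebras $\sB$ with a map to $\sA$ has
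finite colimits, so it is filtered. By Proposition~\ref{P:fp}\,(ii) for affine
$S$-stacks, every finite type subalgebra of $\sA$ is the image of some $\sB$.
Thus $\varinjlim\sB\to\sA$ is surjective. It is injective because the kernel of
each $\sB\to\sA$ is a union of ideals of finite type. Finally, a filtered
colimit can be rewritten as a directed one.
\end{proof}

\section{Descent of partial completeness}\label{S:descent}
The goal of this section is the following result.

\begin{theorem}\label{T:descent}
Let $S$ be a flat quotient and let $g\colon W\to S$ be algebraic, surjective
and of finite presentation. If $W$ has \textup{(P)}, then so does $S$.
\end{theorem}

\subsection{Gluing}
\begin{lemma}\label{L:sandwich}
Let $\sK\subseteq\sF$ be sheaves on $S$ and let $M\subseteq p^*\sF$ be finitely
generated with $p^*\sK\subseteq M$. If $\sF/\sK$ is a union of subsheaves of
finite type, then there is a sheaf $\sF'$ of finite type with
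$\sK\subseteq\sF'\subseteq\sF$ and $M\subseteq p^*\sF'$.
\end{lemma}
\begin{proof}
Choose $\sF'\supseteq\sK$ with $\sF'/\sK$ of finite type and
$M\subseteq p^*\sF'$. Then $p^*\sF'/M$ is a quotient of $p^*(\sF'/\sK)$, so
$p^*\sF'$ is finitely generated.
\end{proof}

\begin{lemma}\label{L:gluing}
Let $\sJ\subseteq\sO_S$ be an ideal such that $V(\sJ)$ has \textup{(P)}. Then
$S$ has \textup{(P)} in each of the following cases:
\begin{enumerate}
\item $\sJ$ is nilpotent;
\item $\sJ$ is of finite type and $S^\circ=S\smallsetminus V(\sJ)$ has
\textup{(P)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\subseteq p^*\sF$ be finitely generated. We look for a finite type
subsheaf of $\sF$ whose pull-back contains $M$. We may enlarge $M$, and we may
replace $\sF$ by any subsheaf whose pull-back contains $M$.

(i) By induction assume $\sJ^2=0$. Using (P) on $V(\sJ)$, choose
$\sF_1\supseteq\sJ\sF$ with $\sF_1/\sJ\sF$ of finite type and
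$M\subseteq p^*\sF_1$. Enlarge $M$ so that $p^*\sF_1=M+p^*(\sJ\sF)$. Then
$p^*(\sJ\sF_1)=\sJ M\subseteq M$, and Lemma~\ref{L:sandwich} applies to
$\sJ\sF_1\subseteq\sF_1$.

(ii) Choose a finite type subsheaf of $\sF|_{S^\circ}$ whose pull-back contains
the restriction of $M$, and replace $\sF$ by its core along $S^\circ\to S$.
After enlarging $M$, we have $M=p^*\sF$ over the quasi-compact open
$p^{-1}(S^\circ)$. By Lemma~\ref{L:core} there is a finitely generated
$N\subseteq p^*\sF$ with $M\subseteq p^*N^\flat\subseteq N$. The module $N/M$
is supported on $V(\sJ)$, so $\sJ^nN\subseteq M$ for some $n$. By (i),
$V(\sJ^n)$ has (P). Now Lemma~\ref{L:sandwich} applies to
$\sJ^nN^\flat\subseteq N^\flat$.
\end{proof}

\subsection{Pure morphisms}
We use \emph{pure} in the sense of \cite[Def.~4.8]{Ryd16}; in particular, pure
morphisms are flat and of finite presentation. We need three facts from that
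paper, about a flat morphism $g\colon W\to T$ of finite presentation between
algebraic stacks.
\begin{itemize}
\item[(a)] Purity is stable under base change and fpqc-local on the target
\cite[\S4]{Ryd16}.
\item[(b)] The morphism $g$ is pure if and only if $T$ has an fppf covering by
affine schemes $\Spec A$, each admitting a flat, locally finitely presented
morphism $\Spec B\to W_A$ such that $B$ is a projective $A$-module and the
image contains the associated points of all fibers of $W_A\to\Spec A$
\cite[Thm.~5.3]{Ryd16}.
\item[(c)] If $g$ is pure and $\sG\subseteq g^*\sF$, then there is a least
subsheaf $g_!\sG\subseteq\sF$ whose pull-back contains $\sG$. It commutes with
flat base change and is of finite type if $\sG$ is \cite[Thm.~6.3]{Ryd16}.
\end{itemize}

\begin{lemma}\label{L:pure-limit}
Let $T=\varprojlim T_\lambda$ be the limit of an inverse system of qcqs
schemes. If a finitely presented algebraic stack over $T_\alpha$ becomes pure
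over $T$, then it becomes pure over some $T_\lambda$.
\end{lemma}
\begin{proof}
Flatness descends to a finite stage. So do a finite fppf covering and the flat
morphisms $\Spec B\to W_A$ in (b). The descended algebras are projective for
large $\lambda$ by \cite[I.3.3.5 and I.3.3.10]{RG71}. The condition on
associated points defines a constructible subset of the base, compatibly with
base change (apply \cite[I.3.3.9]{RG71} to a smooth atlas). It therefore holds
everywhere for large $\lambda$.
\end{proof}

Thus Lemma~\ref{L:locus} applies to purity of finitely presented morphisms.

\begin{lemma}\label{L:pure-descent}
Theorem~\ref{T:descent} holds if $g$ is pure.
\end{lemma}
\begin{proof}
This is the argument of \cite[\S6]{Ryd16}. Since $g_!$ commutes with flat base
change, it descends from $U$ to $S$. If $g^*\sF$ is the union of finite type
subsheaves $\sG_i$, then $\sF$ is the union of the $g_!\sG_i$ by faithful
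flatness.
\end{proof}

The next lemma replaces generic flatness. Some care is needed because the
closed subscheme $U_{\mathrm{red}}\subseteq U$ need not be invariant.

\begin{lemma}\label{L:generic}
Let $S$ be a non-empty flat quotient and let $g\colon W\to S$ be algebraic and
of finite presentation. There is a closed substack $S'\subseteq S$ with the
same points as $S$, such that $g$ becomes pure over a non-empty open substack
of $S'$.
\end{lemma}
\begin{proof}
Let $u$ be a generic point of $U$, let $A=\sO_{U,u}$, and let $\Spec B\to W_A$
be a smooth atlas. The maximal ideal of $A$ is nil, so $B$ descends to an
algebra $B_0$ over an artinian local subring $(A_0,\fm_0)$ of $A$. Lift a basis
of $B_0/\fm_0B_0$ to a surjection $A_0^{(E)}\to B_0$, and let $\fa\subseteq A$
be generated by the coordinates of the elements of its kernel. This is a
finitely generated proper ideal. For an $A$-algebra $A'$ with $\fa A'=0$, the
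module $B\otimes_AA'$ is free. Conversely, if $B\otimes_AA'$ is flat, then the
kernel $K$ of $A'^{(E)}\to B\otimes_AA'$ satisfies $K=\fm_0K$, so $K=0$ and
$\fa A'=0$. Thus $V(\fa)$ is the universal flattening of $W_A$.

It follows that the two pull-backs of $\fa$ to $\Spec A\times_S\Spec A$ agree.
By flat base change, the core $\sI_0$ of $\fa$ along $q\colon\Spec A\to S$
therefore satisfies $q^*\sI_0=\fa$. By Lemma~\ref{L:core}, there is a finitely
generated ideal $N\subseteq p^*\sI_0$ such that $\sI=N^\flat$ also satisfies
$q^*\sI=\fa$.

Let $\sK$ be the ideal of the schematic image of the quasi-compact morphism
$U\smallsetminus V(N)\to S$. Since $p^*\sI\subseteq N$, the substacks $V(\sI)$
and $V(\sK)$ cover $S$. The image of $U\smallsetminus V(N)$ does not meet
$V(\sI_0)$, which contains $p(u)$. As $u$ is not a specialization of any other
point of $U$, we get $p(u)\notin V(\sK)$. Put $S'=V(\sI\cap\sK)$. The local
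ring of $S'_U$ at $u$ is $A/\fa$, over which $g$ is pure by (b). We conclude by
Lemma~\ref{L:locus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:descent}]
Call a closed subset of $|S|$ \emph{good} if it is contained in $V(\sJ)$ for an
ideal $\sJ$ of finite type such that $V(\sJ)$ has (P). If $|S|$ is good, then
$\sJ$ is nilpotent and $S$ has (P) by Lemma~\ref{L:gluing}\,(i). Suppose that
$|S|$ is not good. The complement of such a $V(\sJ)$ is quasi-compact, so if
the intersection of a chain of closed subsets is good, then some member of the
chain is good. By Zorn's lemma there is a minimal closed subset $C$ that is not
good. It is non-empty.

By Lemma~\ref{L:generic}, $C$ is the support of a closed substack $V(\sI)$ such
that $g$ is pure over a non-empty open $C^\circ\subseteq V(\sI)$. By
minimality, $C\smallsetminus C^\circ\subseteq V(\sJ)$, where $\sJ$ is of finite
type and $V(\sJ)$ has (P). Put $S^\circ=S\smallsetminus V(\sJ)$. Then $g$ is
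pure over $V(\sI)\cap S^\circ$. By Lemmas~\ref{L:core}
and~\ref{L:pure-limit}, it is pure over $V(N^\flat)\cap S^\circ$ for some
finitely generated $N\subseteq p^*\sI$.

The preimage of $V(N^\flat)\cap S^\circ$ in $W$ is quasi-affine over $W$, so it
has (P). By Lemma~\ref{L:pure-descent}, $V(N^\flat)\cap S^\circ$ has (P). So
does $V(N^\flat)\cap V(\sJ)$, and hence so does $V(N^\flat)$, by
Lemma~\ref{L:gluing}\,(ii). Lemma~\ref{L:sandwich}, applied to
$N^\flat\subseteq\sI$ and $M=N$, now gives an ideal $\sI'$ of finite type with
$N^\flat\subseteq\sI'\subseteq\sI$. Then
$C\subseteq V(\sI')\subseteq V(N^\flat)$, so $C$ is good. This is a
contradiction.
\end{proof}

\section{Approximation of points}\label{S:points}
We begin with quotients by small subgroups. They are only needed for
non-affine stabilizers.

\begin{lemma}\label{L:invariants}
Let $S$ be a flat quotient over a field $k$. Let $G=\varprojlim G_i$ be the
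limit of an inverse system of $k$-group schemes of finite type with faithfully
flat transition maps, and put $H_i=\ker(G\to G_i)$. Let $X\to S$ be
representable and qcqs, with an action of $G$ over $S$. Let $h\colon X_U\to Y$
be a model with $Y$ an algebraic space.

For all large $i$, the morphism $h$ is $H_i$-invariant and
\[
X_U\longrightarrow\Spec_Y(h_*\sO_{X_U})^{H_i}
\]
is the pull-back of a $G$-equivariant affine $S$-morphism $X\to Z_i$, where $G$
acts on $Z_i$ through $G_i$.
\end{lemma}
\begin{proof}
Form $\Sys$ with the index set of the $G_i$. Let $T$ be a qcqs algebraic space
over $S$. Models $h\colon X_T\to Y$ with $Y$ an algebraic space are cofinal by
Lemma~\ref{L:limits}\,(ii); take one. The groups $H_i$ are affine with trivial
limit, so the two morphisms $H_i\times X_T\rightrightarrows Y$ agree for all
$i\geq i_0$, say. Thus $H_{i_0}$ acts on $\sA=h_*\sO_{X_T}$, and $\sA$ is the
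union of the subalgebras $\sA^{H_i}$. This defines an object $Z(T)\in\Sys(T)$.

If $Y$ is replaced by a model affine over $Y$, the spectrum of the
$H_i$-invariants does not change for large $i$. So $Z(T)$ is independent of the
model up to isomorphism, and it commutes with flat base change. These
isomorphisms are unique, because by Lemma~\ref{L:algebras} a system of
subalgebras of $\sA$ has no non-trivial automorphisms. Hence $Z(U)$ carries a
descent datum, and Lemma~\ref{L:effective} gives the $Z_i$.

Over $T'=G\times_kT$, the tautological element of $G$ gives an automorphism
$\sigma$ of $X_{T'}$ that normalizes the action of every $H_i$. Comparing the
models $h_{T'}$ and $h_{T'}\sigma$, we see that $\sigma$ extends uniquely to an
automorphism of the inverse system underlying $Z(T')$. By uniqueness, for large
$i$ these automorphisms define an action of $G$ on $(Z_i)_U$ that is compatible
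with the descent datum and restricts on $H_{i_0}$ to the action on $\sA^{H_i}$.
In particular $H_i$ acts trivially, so the action factors through $G_i$.
\end{proof}

\begin{proposition}\label{P:points}
Let $S$ be a flat quotient with \textup{(P)} and let $x\colon\Spec k\to S$ be a
point with $k$ algebraically closed. Then $x$ is a composition of affine
morphisms and finitely presented algebraic morphisms. If $\Aut(x)$ is affine,
then $x$ is a composition of affine morphisms and quasi-compact open
immersions.
\end{proposition}
\begin{proof}
We may replace $S$ by the schematic image of $\Spec k\to S\times\Spec k$, which
is affine over $S$. Write $X$ for $\Spec k$ regarded as an $S$-stack. The qcqs
group algebraic space $G=\Aut(x)=X\times_SX$ acts on $X$ over $S$, and $P=X_U$
is a pseudo-torsor under $G$ over $U$.

Let $u$ be a generic point of $U$. It lies in the image of $P$, since $P\to U$
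is quasi-compact and schematically dominant. Choose an extension $\kappa$ of
$\kappa(u)$ with $P_\kappa\cong G_\kappa$, and a flat local
$\sO_{U,u}$-algebra $A$ with $A/\fm_uA=\kappa$ \cite[Tag 03C3]{SP}. The maximal
ideal of $A$ is nil. So an algebraic space over $A$ is affine as soon as its
fiber over $\kappa$ is, by Chevalley's theorem \cite[\S8]{Ryd15}.

It suffices to construct qcqs algebraic $S$-stacks and morphisms
\[
X\longrightarrow X_1\longrightarrow X_2
\]
such that the first is affine, the second is of finite presentation, and
$(X_2)_A$ is affine. Indeed, by Lemma~\ref{L:locus} and (P), the morphism
$X_2\to S$ is then affine over a quasi-compact open neighborhood $V$ of $x$,
and $x$ is the composition $X\to(X_1)_V\to(X_2)_V\to V\to S$. If $G$ is affine,
we take $X=X_1=X_2$, which proves the last assertion.

In general, $G$ is a scheme \cite[Tags 08BH and 0B8E]{SP}. By Perrin's theorem
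\cite{Per76}, it is the limit of group schemes $G_i$ of finite type over $k$
with affine and faithfully flat transition maps. Fix a model $h\colon P\to Y$
with $Y$ an algebraic space.

\smallskip
\emph{Characteristic zero.} Let $N_i$ be the smallest normal subgroup of $G_i$
with affine quotient. It is anti-affine. Hence it is smooth, connected and
commutative, and the dimension of its largest vector subgroup is at most that
of its largest abelian variety quotient \cite[\S\S1--2]{Bri09}. The maps
$N_j\to N_i$ are surjective with affine kernel. They induce isogenies on the
abelian variety quotients and surjections on the vector subgroups. The
dimensions of the vector subgroups are therefore eventually constant, and
$\ker(N_j\to N_i)$ is diagonalizable for $j\geq i$ and $i$ large. Put
$N=\varprojlim N_i$. Then $H_i=\ker(N\to N_i)$ is diagonalizable for large $i$,
and $G$ is an fpqc $N$-torsor over the affine scheme $\varprojlim G_j/N_j$.

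Apply Lemma~\ref{L:invariants} to $N$. For a large $i$, put $X_1=Z_i$ and
$X_2=[Z_i/N_i]$. When a diagonalizable group, not necessarily of finite type,
acts freely on an affine scheme, the map to the spectrum of the invariants is a
torsor \cite[Exp.~VIII, Thm.~5.1]{SGA3}. So $P\to(X_1)_U$ is an $H_i$-torsor.
Consequently $N_i$ acts freely on $X_1$, and $P$ is an fpqc $N$-torsor over the
algebraic space $(X_2)_U$. It follows that
$(X_2)_\kappa\cong\varprojlim(G_j/N_j)_\kappa$ is affine, and hence so is
$(X_2)_A$.

\smallskip
\emph{Positive characteristic.} Apply Lemma~\ref{L:invariants} to $G$. Take $i$
so large that $Z_i$ is defined and that $G_\kappa\cong P_\kappa\to Y_\kappa$
factors through an affine morphism $(G_i)_\kappa\to Y_\kappa$. The field
$\kappa$ is the colimit of the rings $A/\fa$, with $\fa$ finitely generated and
nilpotent. By Lemma~\ref{L:limits}, for some such $\fa$ the morphism
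$h_{A/\fa}$ factors as
\[
P_{A/\fa}\longrightarrow(G_i)_{A/\fa}\longrightarrow Y_{A/\fa}
\]
with the first map equivariant and the second affine. For large $n$, the $n$th
power of the Frobenius of $A$ factors through $A/\fa$. Base change along the
resulting map $A/\fa\to A$ and compose with the relative Frobenius of $P_A$.
Writing $(n)$ for the $n$th Frobenius twist, we obtain morphisms
\begin{equation}\label{E:frob}
P_A\longrightarrow(G_i^{(n)})_A\longrightarrow Y_A^{(n)}
\end{equation}
whose composition is $h_A$ followed by the relative Frobenius of $Y_A$. The
first is equivariant for $G\to G_i^{(n)}$, and the second is affine.

Let $K=\ker(G_i\to G_i^{(n)})$ and $G'=G_i/K\subseteq G_i^{(n)}$. The Frobenius
$F\colon Z_i\to Z_i^{(n)}$ relative to $S$ is affine and $K$-invariant. Put
\[
X_1=\Spec_{Z_i^{(n)}}(F_*\sO_{Z_i})^K,\qquad X_2=[X_1/G'].
\]
Invariants commute with flat base change. So $(X_1)_A$ is the spectrum, over
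$Y_A^{(n)}$, of the functions on $P_A$ that are invariant under
$\ker(G\to G_i^{(n)})$. Thus the first map in \eqref{E:frob} factors through an
affine morphism $(X_1)_A\to(G_i^{(n)})_A$. This morphism is $G'$-equivariant,
since $P_A\to(X_1)_A$ is schematically dominant and the target is separated.
Hence $(X_2)_A$ is affine over $(G_i^{(n)}/G')_A$. The scheme $G_i^{(n)}/G'$ is
of finite type over $k$ and has one point, so $(X_2)_A$ is affine.
\end{proof}

All the ingredients for the criterion are now in place.

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
(i)$\Rightarrow$(ii). Let $T\to S$ be of finite presentation and let $\sF$ be a
sheaf on $T$. Apply (i) to $\Spec_T(\sO_T\oplus\sF)$, where $\sF$ has square
zero. By Lemma~\ref{L:limits}, the approximating stacks are eventually affine
over $T$, so $\sO_T\oplus\sF$ is a directed colimit of finitely presented
$\sO_T$-algebras $\sB_\lambda$. Let $\sI_\lambda$ be the kernel of the induced
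augmentation $\sB_\lambda\to\sO_T$. The sheaves $\sI_\lambda/\sI_\lambda^2$ are
finitely presented and have colimit $\sF$.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Now assume
either (iii), or (iv) together with affine stabilizers. We prove (i) in three
steps.

\emph{Step 1: every geometric point $x\colon\Spec k\to S$ factors through an
affine morphism $\Spec k\to T$, where $T\to S$ is finitely presented and $T$
has \textup{(P)}.} As in \cite[Prop.~4.8]{Ryd15}, we rearrange the composition
given by Proposition~\ref{P:points}. Suppose that $Z\to T$ is affine, with $T$
as stated, and that $Z'\to Z$ is finitely presented. By
Corollary~\ref{C:affine} and Lemma~\ref{L:limits}, $Z'$ is the pull-back of a
finitely presented morphism $T'\to T_j$, with $T_j\to T$ affine and finitely
presented. Then $Z'\to T'$ is affine. Under (iii), $T'$ has (P). In the other
case we only have to consider open immersions $Z'\to Z$; then $T'\to T_j$ can
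be taken to be an open immersion, and again $T'$ has (P). Step~1 follows by
induction on the length of the composition.

\emph{Step 2: every qcqs algebraic $S$-stack $Z$ has \textup{(P)}.} Let $x$ and
$T$ be as in Step~1. By Corollary~\ref{C:affine}, $\Spec k=\varprojlim T_j$
with $T_j\to T$ affine and finitely presented. Choose a smooth surjection
$W\to Z\times_S\Spec k$ from an affine scheme. By Lemma~\ref{L:limits}\,(i), it
descends to smooth surjections $W_j\to Z\times_ST_j$ of finite presentation for
large $j$. Since $W=\varprojlim W_j$ is affine over $T$, some $W_j$ is affine
over $T$ and therefore has (P). Denote this $W_j$ and the corresponding $T_j$
by $W_x$ and $T_x$.

The image of $(T_x)_U\to U$ is constructible and contains every point of $U$
lying over $x$. By compactness of the constructible topology, finitely many of
these images cover $U$. The disjoint union of the corresponding $W_x$ has (P)
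and is finitely presented and surjective over $Z$. Hence $Z$ has (P) by
Theorem~\ref{T:descent}.

\emph{Step 3.} Let $X$ be a qcqs algebraic $S$-stack. By Step~2 and
Proposition~\ref{P:fp}, there is an affine morphism $X\to X_0$ with $X_0\to S$
of finite presentation. Corollary~\ref{C:affine}, applied on $X_0$, gives (i).
If $X\to S$ is of finite type, we can take $X\to X_0$ to be a closed immersion
and write its ideal as a union of ideals of finite type.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{A noetherian base without algebraic approximations}
\begin{example}\label{E:not-pro}
Let $k$ be a field of characteristic zero and $A=k[\epsilon]/(\epsilon^2)$. The
formula
\[
(x\cdot y)_i=x_i+y_i+\epsilon\,x_{2i}\,y_{2i+1}\qquad(i\geq1)
\]
makes $G=\Spec A[x_1,x_2,\dots]$ a flat affine group scheme over $A$. So $BG$
is a noetherian flat quotient. We claim that every homomorphism
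$\varphi\colon G\to K$ to a finitely presented group algebraic space over $A$
is trivial on $G(k)$.

Let $e_i(a)$ be the point with $i$th coordinate $a$ and all other coordinates
zero. As a morphism of spaces, $\varphi$ depends only on the first $n$
coordinates for some $n$. Hence $\varphi_k\circ e_i\colon\GG_a\to K_k$ is
trivial for $i>n$. Suppose that it is trivial for all indices larger than $i$.
Then $\varphi$ maps $e_{2i}(1)$ and $e_{2i+1}(1)$ into the commutative group
$\ker(K(A)\to K(k))=\operatorname{Lie}(K_k)$, and so it kills their commutator
$e_i(\epsilon)$. This says that $\varphi_k\circ e_i$ has zero differential. In
characteristic zero it is then trivial. The claim follows by descending
induction.

Every morphism from $BG$ to a quasi-separated algebraic stack thus kills the
non-trivial automorphism group $G(k)$. So $BG$ is not a limit of such stacks,
although Theorem~\ref{T:noeth} applies over it.
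\end{example}

\subsection{Sharpness of the criterion}
The next construction is modelled on the functor $B\mapsto B_{!!}$ of almost
ring theory \cite{GR03}.

\begin{example}\label{E:almost}
Let $V=\bigcup_n\CC[[\pi^{1/n}]]$. Its maximal ideal satisfies $\fm=\fm^2$. The
ring
\[
\Gamma=V+\fm V[t,t^{-1}]=V\oplus\bigoplus_{n\neq0}\fm t^n
\]
is torsion-free, hence flat over $V$. Since $\fm=\fm^2$, it is a Hopf
subalgebra of $V[t,t^{-1}]$. Put $H=\Spec\Gamma$. We have
$\fm\otimes_V\Gamma=\fm V[t,t^{-1}]$, and $a\mapsto at$ makes $\fm$ a
$\Gamma$-comodule. A non-zero finitely generated submodule of $\fm$ has the
form $aV$, and it is not a subcomodule because $t\notin\Gamma$. Thus $BH$ does
not have (P), and approximation fails over $BH$.
\end{example}

\begin{example}\label{E:anti-affine}
Keep this notation. Let $E$ be a complex elliptic curve and let $G_0$ be the
extension of $E$ by $\GG_m$ given by a non-torsion line bundle $L$ of degree
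zero. Push out $(G_0)_V$ along $\GG_m\to H$. The result is a flat,
quasi-compact and separated group scheme $G$ over $V$. It is a Zariski
$H$-torsor over $E_V$, with algebra
\[
\sO_{E_V}\oplus\bigoplus_{n\neq0}L^n\otimes_\CC\fm.
\]
As $H^0(E,L^n)=0$ for $n\neq0$, we have $H^0(G,\sO_G\otimes_VM)=M$ for every
$V$-module $M$. So every representation of $G$ is trivial, and $BG$ has the
completeness property. On the other hand, $BH\to BG$ is of finite presentation,
since its pull-back to $\Spec V$ is $E_V$, and $BH$ does not have (P). Hence
$BG$ satisfies condition (iv) of Theorem~\ref{T:criterion} but none of
(i)--(iii).
\end{example}

\end{document}
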